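\documentclass[notitlepage]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Site Percolation on Regular Graphs with Few Large Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study site percolation with $p=\frac{1+\epsilon}{d}$ on $d$-regular graphs with $n$ vertices. Diskin and Krivelevich found the size of the giant component when all non-trivial eigenvalues are very small compared with $d$. We prove the same formula for graphs with $R=o(n/d)$ large eigenvalues, provided that every balanced cut has at least $CRd^2$ edges. The first condition is necessary, and the second is best possible up to the constant $C$. In particular, an expander of growing degree has a giant of the predicted size if and only if it has $o(nd^3)$ four-cycles. For $(n,d,\lambda)$-graphs, the error term has the optimal order $\lambda/d$.
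\end{abstract}

\section{Introduction and Main Results}
Percolation theory, which goes back to Broadbent and Hammersley~\cite{BH}, asks what remains connected after parts of a graph are deleted at random. In \textit{bond percolation} one deletes edges. In \textit{site percolation} on $G=(V,E)$, each vertex is placed in a set $V_p$ independently with probability $p$, and one studies $G[V_p]$. We write $L_1$ and $L_2$ for the two largest components of $G[V_p]$. Throughout, $G$ is $d$-regular on $n$ vertices, $\epsilon>0$ is an arbitrary constant, and $p=\frac{1+\epsilon}{d}$.

For bond percolation with growing degree, expansion alone determines the size of the giant. Frieze, Krivelevich and Martin~\cite{FKM} found this size for $(n,d,\lambda)$\textit{-graphs} with $\lambda=o(d)$, that is, when all adjacency eigenvalues but the first have absolute value at most $\lambda$. Diskin, Erde, Kang and Krivelevich~\cite{DEKK} later showed that it is enough for the edge expansion to tend to infinity.

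In site percolation, the branching process approximation predicts $|L_1|\approx xn/d$, where $x$ is the positive solution of
\[
x=(1+\epsilon)(1-e^{-x}).
\]
Bollob\'as, Kohayakawa and \L uczak~\cite{BKL} confirmed this for the hypercube. For $(n,d,\lambda)$-graphs and small $\epsilon$, Krivelevich~\cite{K} proved that a component of order $n/d$ appears. Diskin and Krivelevich~\cite[Theorem 2]{DK} then showed that if $2\sqrt{d/n}<\alpha<\epsilon^2$ and $\lambda/d\le\alpha^{2/\alpha}$, then $|L_1|$ is within $7\alpha n/d$ of $xn/d$ with probability $1-\exp(-\Omega(\alpha^2n/d))$.

The closest later work is by Diskin, Krivelevich and Markbreit~\cite{DKM}. For growing $d$, and $\lambda/d$ below a small constant, they proved that the giant is unique and that $|L_2|=O(\ln(n/d)/\epsilon^2)$.\footnote{The size of the giant is stated there with a factor $1+o(1)$. By the remark at the end of Section 6, this error should be read as vanishing together with $\lambda/d$.} They also obtained a giant of the predicted size, and a logarithmic second component, under mild global expansion together with strong local expansion. The latter includes almost perfect edge expansion of all sets of size up to at least $d^6$.

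Thus the known general results require either that no non-trivial eigenvalue is large, or that no small set is dense. We remove both requirements. For $0<t<1$, let $r(t)$ be the number of adjacency eigenvalues of $G$ with absolute value greater than $td$, counted with multiplicity. This parameter is often called the \textit{threshold rank}. The squares of the eigenvalues sum to $nd$, so
\[
1\le r(t)\le \frac{n}{t^2d}.
\]
Pseudo-random graphs lie at the lower end of this range, and our main result reaches to within a constant factor of the upper end. Let $\partial(S)$ denote the number of edges between $S$ and $S^c=V\setminus S$.

\paragraph{Theorem 1} \emph{For every $\epsilon>0$ there are $\delta,C>0$ such that the following holds. Let $0<\alpha\le1/C$, let $G$ be a $d$-regular graph on $n$ vertices, and let $r(\delta)\le R\le\alpha^2n/d$. Assume that
\begin{itemize}
\item[(i)] $r(\alpha)\le\alpha^2n/d$;
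\item[(ii)] $\partial(S)\ge CRd^2$ whenever $\alpha n\le|S|\le n/2$.
\end{itemize}
Then, with probability at least $1-e^{-R}$,
\[
\left||L_1|-\frac{xn}{d}\right|\le\frac{C\alpha n}{d}\qquad\text{and}\qquad|L_2|\le\frac{C\alpha n}{d}.
\]}

Suppose that $G$ is an $(n,d,\lambda)$-graph and $\max(\lambda/d,\sqrt{d/n})\le\alpha\le\frac1{4C}$. Then $r(\alpha)=1$, and $\partial(S)\ge(d-\lambda)|S|/2$ for $|S|\le n/2$. So Theorem 1 applies with $R=\alpha^2n/d$. Up to constants depending on $\epsilon$, this is the theorem of~\cite{DK} with $\lambda/d\le\alpha^{2/\alpha}$ relaxed to $\lambda/d\le\alpha$. The linear dependence on $\lambda/d$ is optimal (see Section 6).

Theorem 1 also covers graphs whose normalised spectral gap tends to zero. For example, the hypercube has $r(t)\le2ne^{-t^2d/2}$ and $\partial(S)\ge|S|$ for $|S|\le n/2$. Taking $R=\alpha n/(Cd^2)$ recovers the size of the giant found in~\cite{BKL}.

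The next two theorems concern the sharpness of the assumptions. First, the order $Rd^2$ in (ii) cannot be lowered. Here and below, \textbf{whp} means with probability tending to one.

\paragraph{Theorem 2} \emph{For every $\epsilon>0$ and $0<\alpha<1/2$ there is $\kappa>0$ such that the following holds. Suppose that $d\ge1/\kappa$, that $n_0\ge d/\alpha^2$, and that an $(n_0,d,\alpha d/2)$-graph exists. Then for every large even $R$ there is a $d$-regular graph on $n=Rn_0$ vertices with $r(\alpha)\le R\le\alpha^2n/d$, in which $\partial(S)\ge\kappa Rd^2$ whenever $\alpha n\le|S|\le n/2$, and for which $|L_1|=o(n/d)$ \textbf{whp} as $R\to\infty$.}

\medskip
Second, a condition of type (i) is necessary for every sequence of graphs of growing degree. For expanders this gives an exact criterion.

\paragraph{Theorem 3} \emph{Fix $\epsilon>0$. For a sequence of $d$-regular graphs with $d\to\infty$ and $d=o(n)$, consider the following statements:
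\begin{itemize}
\item[(a)] \textbf{whp} $|L_1|=(x+o(1))n/d$;
\item[(b)] $r(\alpha)=o(n/d)$ for every fixed $\alpha\in(0,1)$;
\item[(c)] $G$ has $o(nd^3)$ four-cycles.
\end{itemize}
Then (a) implies (b), and (b) is equivalent to (c). If, for every fixed $\alpha>0$, all sets with $\alpha n\le|S|\le n/2$ satisfy $\partial(S)=\Omega(nd)$, then the three statements are equivalent.}

\medskip
Every $d$-regular graph has at most $nd^3$ four-cycles, so (c) only asks that the trivial bound is not attained in order of magnitude. With fewer four-cycles, less expansion is needed.

\paragraph{Theorem 4} \emph{Fix $\epsilon>0$ and let $h\to\infty$. Suppose that $\partial(S)\ge h|S|$ whenever $|S|\le n/2$, and that $G$ has $o(hnd^2)$ four-cycles. Then \textbf{whp} $|L_1|=(x+o(1))n/d$ and $|L_2|=o(n/d)$.}

\medskip
This is a site percolation counterpart of the theorem of~\cite{DEKK}. Theorem 3 shows that, unlike in the bond model, some assumption on four-cycles is unavoidable.

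Finally, the number of large eigenvalues also controls the second largest component.

\paragraph{Theorem 5} \emph{For every $\epsilon>0$ there are $\delta,C>0$ such that the following holds. Let $d\ge C$, $h>0$ and $R\ge r(\delta)$, and suppose that $\partial(S)\ge h|S|$ whenever $|S|\le n/2$. Then, with probability at least $1-e^{-R}$,
\[
|L_2|\le C\left(\frac{Rd}{h}+\ln\frac nd\right).
\]}

So, apart from its dependence on $\epsilon$, the logarithmic bound of~\cite{DKM} extends from $(n,d,\lambda)$-graphs to all graphs with $h=\Omega(d)$ and $O(\ln(n/d))$ large eigenvalues.

We do not characterise (a) for all regular graphs. Condition (ii) is optimal in terms of $R$, but a particular graph may have a giant without it. We also make no attempt to optimise $\delta$ and $C$.

\medskip
Let us outline the proof of Theorem 1. The large eigenvalues define a weight on $V$ of total mass at most $R$. We call a component \textit{heavy} if its neighbourhood has more than a small constant weight, so there are only $O(R)$ heavy components. In Section 3 we show that they pass close to most of any fixed set. In Section 4 we show that any way of splitting them into two groups produces a cut with $O(Rd^2)$ edges. The main difficulty is that this cut is random, and could run through the few places that the heavy components miss. We deal with it by approximating all cuts of a given size by only $e^{O(R)}$ deterministic ones. In Section 5 we find the total size of the heavy components.

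Several ingredients have earlier sources. Exploration arguments of the kind used in Lemma 2.1 appear in~\cite{BS,K,DK}, and the edge expansion of the queried set is exploited in~\cite{DKM}. Merging large components by a second round of exposure is the method of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. Approximating sparse cuts inside the top eigenspace is the subspace enumeration technique of~\cite{Kolla,ABS}, recently applied to spin systems in~\cite{N}. The use of column selection for cut problems is due to Guruswami and Sinop~\cite{GS1,GS2}. The martingale in Section 5 is a vertex-by-vertex version of a classical martingale for epidemics (see, for example,~\cite{BM}).

We use the following notation. The neighbourhood of $v$ is $N(v)$, and $N[S]$ consists of $S$ and all its neighbours. The adjacency matrix divided by $d$ is denoted by $P$. Inner products and norms are the standard Euclidean ones on $\mathbb R^V$, operations on functions are pointwise, and $w(S)=\sum_{v\in S}w(v)$. Unless stated otherwise, implicit constants depend only on $\epsilon$.

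\section{Auxiliary Lemmas}
Put $c=1+\epsilon$, $c_1=\frac{1+c}2$, $p_1=\frac{c_1}d$ and $b=\frac{1+c_1}2$. Couple $V_{p_1}\subseteq V_p$ independently at each vertex. Fix $s\in(0,1)$ and $a\in(0,\frac1{10})$ with
\begin{equation}\label{const}
c_1(1-e^{-s})\ge bs\qquad\text{and}\qquad b(1-3a)\ge1+a.
\end{equation}
We will later choose constants $\beta,\gamma,\zeta,\delta$, in this order. In Sections 2--4 we assume that
\begin{equation}\label{standing}
\delta\le a,\qquad d\ge\max\left(2c,\frac1{a\delta^2}\right),\qquad R\ge r(\delta).
\end{equation}
An event is \textit{likely} if it fails with probability at most $e^{-10R}$. Since $R\ge1$, any hundred likely events hold together with probability at least $1-e^{-2R}$.

\subsection{The Exploration Algorithm}
Suppose that each vertex is either \textit{open} or \textit{closed}. Given $Y\subseteq V$, begin by declaring the vertices of $Y$ \textit{reached}. As long as some reached vertex has not been queried, query the first such vertex in a fixed order. If it is open, declare all its neighbours reached.

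Let $W(Y)$ be the final reached set, which is also the set of queried vertices. Its open vertices form the union $B(Y)$ of the open components that meet $Y$, and $W(Y)=Y\cup N[B(Y)]$.

\paragraph{Lemma 2.1} \emph{Let the vertices be open independently, with possibly different probabilities. Fix $Y\subseteq V$ and let $f=\one_{W(Y)}$.
\begin{itemize}
\item[1.] If every vertex is open with probability at least $q$, then for all $\psi:V\to[0,1]$ and $\sigma>0$,
\[
\E\exp\left(q(1-e^{-\sigma})\ip{\psi(1-f)}{Pf}-\frac\sigma d\ip\psi f\right)\le1.
\]
\item[2.] If every vertex outside a set $\Gamma$ is open with probability at most $p$, then
\[
\E\exp\big(|B(Y)|-|\Gamma|-2p|W(Y)|\big)\le1.
\]
\end{itemize}}
\begin{proof}
Let $\chi_v$ be the indicator that $v$ is open. When $v$ is queried, let $y_v\in[0,1]$ be the $\psi$-weight of its unreached neighbours, divided by $d$. By concavity, $1-e^{-\sigma y_v}\ge(1-e^{-\sigma})y_v$. So, given the past, the expectation of $e^{-\sigma y_v\chi_v}$ is at most $\exp(-q(1-e^{-\sigma})y_v)$. Hence
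\[
\E\exp\Big(\sum_{v\in W(Y)}\big(q(1-e^{-\sigma})y_v-\sigma y_v\chi_v\big)\Big)\le1.
\]
Each vertex is reached only once, so $\sum y_v\chi_v\le\ip\psi f/d$. Vertices outside $W(Y)$ are never reached, so $\sum y_v\ge\ip{\psi(1-f)}{Pf}$. This proves Part 1. Part 2 follows in the same way from $\E e^{\chi_v}\le e^{2p}$ for $v\notin\Gamma$.
\end{proof}

For $T,W\subseteq V$ define
\[
\Psi_T(W)=b\ip{\one_{T\setminus W}}{P\one_W}-|T\cap W|,\qquad \Psi(W)=\Psi_V(W)=(b-1)|W|-b\ip{\one_W}{P\one_W}.
\]
If every vertex is open with probability at least $p_1$, then Lemma 2.1 and \eqref{const} give, for fixed $T$ and $Y$,
\begin{equation}\label{psi}
\E\exp\big(s\Psi_T(W(Y))/d\big)\le1.
\end{equation}

\subsection{Concentration for Unions of Components}
We will need these estimates for many unions of components at once. Let $q\in\{p_1,p\}$ and $z:V\to[0,\infty)$. A \textit{$z$-union} is a union, possibly empty, of components $K$ of $G[V_q]$ with $z(K)\ge1$.

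Given a $z$-union $B$, consider the sets $\Gamma$ consisting of one vertex from each of its components. They satisfy $B(\Gamma)=B$ and $W(\Gamma)=N[B]$, and the products $\prod_{v\in\Gamma}z(v)$ sum to $\prod_Kz(K)\ge1$. Therefore, for any property $\mathcal P$,
\begin{equation}\label{union}
\E\,\#\{z\text{-unions with }\mathcal P\}\le\sum_{\Gamma\subseteq V}\Big(\prod_{v\in\Gamma}qz(v)\Big)\,\Prob\big[B(\Gamma)\text{ has }\mathcal P\mid\Gamma\subseteq V_q\big].
\end{equation}
The coefficients on the right sum to at most $e^{qz(V)}$. If we count only unions of at most $k$ components, we may restrict the sum to $|\Gamma|\le k$.

\paragraph{Lemma 2.2} \emph{Fix $T\subseteq V$ and $t\ge qz(V)$. Each of the following fails with probability at most $e^{-t}$.
\begin{itemize}
\item[1.] Every $z$-union $B$ satisfies $\Psi_T(N[B])\le2td/s$.
\item[2.] Every $z$-union $B$ satisfies $|B|\le2p|N[B]|+4t$.
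\item[3.] At most $3t$ components $K$ satisfy $z(K)\ge1$.
\end{itemize}}
\begin{proof}
For Part 1, the conditional probability in \eqref{union} is at most $e^{-2t}$, by \eqref{psi}. For Part 2 it is at most $e^{|\Gamma|-4t}$, by Lemma 2.1, and so the sum is at most $e^{(e-4)t}$. For Part 3, if there are $k$ such components, then $\E2^k\le e^t$ by \eqref{union}. Now apply Markov's inequality.
\end{proof}

We also use the Efron--Stein inequality. It states that a function $F$ of independent Bernoulli$(\pi)$ variables $\chi_i$ satisfies $\operatorname{Var}F\le\pi\sum_i\E(F|_{\chi_i=1}-F|_{\chi_i=0})^2$.

\subsection{Properties of Graphs with Few Large Eigenvalues}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $P$ whose eigenvalues exceed $\delta$ in absolute value. Put $\mu(v)=\|\Pi\one_v\|^2$, so that $\mu(V)=r(\delta)\le R$. Since $\|P\one_v\|^2=1/d$, we have
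\begin{equation}\label{mu}
\mu(v)\le\frac1{\delta^2d}\le a\qquad\text{and}\qquad d\|P^2\one_v\|^2\le\delta^2+d\mu(v).
\end{equation}
Also, for every $W\subseteq V$,
\begin{equation}\label{light}
\|\Pi\one_W\|^2\le\mu(W)|W|\qquad\text{and}\qquad\Psi(W)\ge(b-1-ab)|W|-b\|\Pi\one_W\|^2.
\end{equation}
The first bound follows from the triangle and Cauchy--Schwarz inequalities. The second follows from $\ip{\one_W}{P\one_W}\le\delta|W|+\|\Pi\one_W\|^2$.

A component $K$ of $G[V_p]$ or $G[V_{p_1}]$ is \textit{heavy} if $\mu(N[K])>a$, and \textit{light} otherwise. Let $H$ and $H_1$ be the unions of the heavy components of $G[V_p]$ and $G[V_{p_1}]$, respectively. Note that $H_1\subseteq H$. Put
\[
z_0(v)=\mu(N[\{v\}])/a\qquad\text{and}\qquad t_0=4cR/a\ge40R.
\]
Every union of heavy components is a $z_0$-union, and $pz_0(V)\le t_0/2$.

To approximate cuts, we use the following theorem of Guruswami and Sinop~\cite[Theorem 1.1]{GS2}.

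\paragraph{Lemma 2.3} \emph{Let $M$ be a real matrix and let $j\ge k\ge1$ be integers. There is a set of at most $j$ columns of $M$ such that the matrix $M'$, obtained by projecting every column of $M$ onto their span, satisfies
\[
\|M-M'\|_F^2\le\frac{j+1}{j+1-k}\,\min_{\operatorname{rank}M''\le k}\|M-M''\|_F^2,
\]
where $\|\cdot\|_F$ is the Frobenius norm.}

\medskip
We can now state the key deterministic lemma. What matters is that the size of the family depends on neither $n$ nor $m$.

\paragraph{Lemma 2.4} \emph{For $m>0$, let $\mathcal S_m=\{S\subseteq V:\partial(S)\le md^2\}$. There is $\mathcal F_m\subseteq\mathcal S_m$ with $|\mathcal F_m|\le(36/\delta)^R$ such that for every $S\in\mathcal S_m$ some $S_0\in\mathcal F_m$ satisfies
\[
\|P\one_S-P\one_{S_0}\|^2\le10\delta^2md.
\]}
\begin{proof}
Identify sets with their indicators, and put $k=r(\delta)$ and $\ell=\sqrt{2md}$. For $S\in\mathcal S_m$,
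\[
(1-\delta)\|(I-\Pi)\one_S\|^2\le\ip{\one_S}{(I-P)\one_S}=\partial(S)/d\le md,
\]
so $\|(I-\Pi)\one_S\|\le\ell$.

Take a maximal subfamily of $\mathcal S_m$ with pairwise distances greater than $4\ell$, and let its members be the rows of $M$. Apply Lemma 2.3 with $j=2k-1$, comparing with $M''=M\Pi$. The mean squared distance between a row of $M$ and the corresponding row of $M'$ is at most $2\ell^2$. So this distance is at most $2\ell$ for at least half of the rows, and these rows have distinct counterparts in $M'$.

On the other hand, a row of $M'$ is determined by the entries of the same row of $M$ in the chosen columns. These entries are $0$ or $1$, so $M'$ has at most $2^{2k-1}$ distinct rows. Thus $M$ has at most $4^k$ rows, and $\mathcal S_m$ is covered by $4^k$ balls of radius $4\ell$.

Let $\mathcal F_m$ be a maximal subfamily of $\mathcal S_m$ whose images under $\Pi$ have pairwise distances greater than $\delta\ell$. By comparing volumes in dimension $k$, each of the balls contains at most $(1+8/\delta)^k$ members of $\mathcal F_m$. This gives the bound on $|\mathcal F_m|$. By maximality, for every $S\in\mathcal S_m$ there is $S_0\in\mathcal F_m$ with
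\[
\|P(\one_S-\one_{S_0})\|^2\le(\delta\ell)^2+\delta^2(2\ell)^2=10\delta^2md.\qedhere
\]
\end{proof}

\section{The Distribution of the Heavy Components}
In this section a vertex is open if it lies in $V_{p_1}$. We first show that a fixed large set is very unlikely to avoid $H_1$.

By \eqref{light}, the neighbourhood of a single light component has large $\Psi$, which \eqref{psi} makes unlikely. A union of many such neighbourhoods need not have large $\Psi$. The next lemma shows that a suitable random part of the union does.

\paragraph{Lemma 3.1} \emph{For every $M\ge1$ there is $J=J(M)$ such that the following holds. Let $Z_1,\dots,Z_k\subseteq V$ satisfy $\mu(Z_i)\le a$ and $\sum_i|Z_i|\le Mu$, where $u=|\bigcup_iZ_i|>0$. Keep each index independently with probability $1-e^{-\rho}$, and let $Z(\rho)$ be the union of the sets kept. Then for some $\rho\in\{2^{-1},\dots,2^{-J}\}$,
\[
\E\Psi(Z(\rho))\ge a\rho u/2.
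\]}
\begin{proof}
Let $m_v$ be the number of indices $i$ with $v\in Z_i$, and put
\[
g(\rho)=\E|Z(\rho)|=\sum_v(1-e^{-\rho m_v}).
\]
For $\rho\le1$ we have $\rho u/2\le g(\rho)\le\rho Mu$. Choose $J$ with $(1-a/2)^JM<1/2$. Then some $\rho$ in the stated set satisfies $g(2\rho)\ge(2-a)g(\rho)$, as otherwise $g(1)\le(2-a)^J2^{-J}Mu<u/2$. For this $\rho$ and $f=\one_{Z(\rho)}$,
\[
\|\E f\|^2=\sum_v(1-e^{-\rho m_v})^2=2g(\rho)-g(2\rho)\le ag(\rho).
\]
Let $Z_i'$ be the part of $Z_i$ not covered by the other sets kept. The Efron--Stein inequality, applied to each coordinate of $\Pi f$, and \eqref{light} give
\[
\E\|\Pi f-\Pi\E f\|^2\le(1-e^{-\rho})\sum_i\E\|\Pi\one_{Z_i'}\|^2\le a(1-e^{-\rho})\sum_i\E|Z_i'|\le ag(\rho).
\]
The last step holds because $(1-e^{-\rho})\sum_i\E|Z_i'|$ is the expected number of vertices covered exactly once. Hence $\E\|\Pi f\|^2\le2ag(\rho)$. By \eqref{light} and \eqref{const},
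\[
\E\Psi(Z(\rho))\ge(b-1-3ab)g(\rho)\ge a\rho u/2.\qedhere
\]
\end{proof}

\paragraph{Lemma 3.2} \emph{There are $C_1,\beta>0$, depending on $\epsilon$ but not on $\delta$, such that for every $Y\subseteq V$,
\[
\Prob[Y\cap H_1=\emptyset]\le C_1e^{-\beta|Y|/d}.
\]}
\begin{proof}
We may assume that $Y\neq\emptyset$. Put $y=|Y|/d$ and $\kappa=sa/8$, and let $k\ge8c/\kappa$ be a large constant. Call a component \textit{rich} if it contains at least $k$ vertices of $Y$, and let $B$ be the union of the rich components.

Assume that Parts 1 and 2 of Lemma 2.2 hold with $z=\one_Y/k$, $T=V$ and $t=cy/k$. Assume also that
\begin{equation}\label{BY}
|B(Y)|\le2p|W(Y)|+y.
\end{equation}
By Lemmas 2.1 and 2.2, these assumptions fail with probability at most $2e^{-cy/k}+e^{-y}$. Suppose further that $Y\cap H_1=\emptyset$, so that all components meeting $Y$ are light.

We claim that $|B|\le\kappa y$. Otherwise $4t\le|B|/2$, and so $|B|\le4p|N[B]|$. It follows that $|N[B]|\ge\kappa yd/(4c)$, and that
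\[
\sum_{K\text{ rich}}|N[K]|\le2d|B|\le8c|N[B]|.
\]
By Lemma 3.1, some union $B'$ of rich components has $\Psi(N[B'])\ge a2^{-J(8c)}\kappa yd/(8c)$. For large $k$ this exceeds $2td/s$, a contradiction.

Now consider the sets $Z_v=W(\{v\})$ for $v\in Y\setminus B$. Each is a singleton or equals $N[K]$ for a light component $K$, so $\mu(Z_v)\le a$. The size $u$ of their union satisfies $u\ge|Y|/2$ and $|W(Y)|\le u+2d|B|\le2u$. Each component accounts for fewer than $k$ of these sets. So, by \eqref{BY},
\[
\sum_v|Z_v|\le|Y|+2dk|B(Y)|\le14cku.
\]

Let $Y_\rho$ contain each vertex of $Y$ with probability $1-e^{-\rho}$, independently of the other vertices and of the percolation. Write $\E'$ for expectation over $Y_\rho$ alone, and put
\[
\Lambda_\rho=\E'\exp\big(s\Psi(W(Y_\rho))/d\big).
\]
Let $J=J(14ck)$. By Lemma 3.1, some $\rho\in\{2^{-1},\dots,2^{-J}\}$ satisfies $\E'[\Psi(W(Y_\rho))\mid Y_\rho\cap B=\emptyset]\ge a\rho|Y|/4$. Jensen's inequality then gives
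\[
\Lambda_\rho\ge e^{-\rho|B|}e^{sa\rho y/4}\ge e^{\rho\kappa y}.
\]
But $\E\Lambda_\rho\le1$ for each fixed $\rho$, by \eqref{psi}. So such a $\rho$ exists with probability at most $J\exp(-2^{-J}\kappa y)$, and the lemma follows.
\end{proof}

Fix $\gamma\in(0,a]$ with $1-2\gamma\ge e^{-\beta/4}$. Define the set of \textit{exceptional} vertices by
\[
X=\{v\in V:P\one_{N[H_1]}(v)<2\gamma\}.
\]

\paragraph{Lemma 3.3} \emph{Let $0<\xi<1$, and let $\delta$ be small enough in terms of $\xi$ and $\epsilon$. There is $\beta'=\beta'(\epsilon,\xi,\delta)>0$ such that for every $m\ge R/\beta'$ and every $w:V\to[0,1]$ with $w(V)\le md$,
\[
\Prob[w(X)>\xi md]\le e^{-\beta'm}.
\]}
\begin{proof}
Choose an integer $M$ with $(2/\xi)e^{-\beta M/4}\le e^{-1}$. Assume that $32\delta^2M\le1$, and put $j=\lfloor\xi m/(16M)\rfloor$.

At most $Rd/\delta^2$ vertices have $d\mu(v)>\delta^2$, and this is at most $\xi md/2$ if $\beta'$ is small. Set $w$ to zero on these vertices. It suffices to bound the probability that the new weight satisfies $w(X)>\xi md/2$, and we may assume that $w\ne0$. By \eqref{mu}, we now have $d\|P^2\one_v\|^2\le2\delta^2$ on the support of $w$.

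Independently of the percolation, sample $v_1,\dots,v_j$ independently with probabilities proportional to $w$. For each $i$, sample $M$ independent uniform neighbours $u_{i1},\dots,u_{iM}$ of $v_i$. Put $Y=\bigcup_{i,l}N(u_{il})$, and let $\mathcal E$ be the event that $|Y|\ge jMd/2$ and $Y\cap H_1=\emptyset$. By Lemma 3.2,
\[
\Prob[\mathcal E]\le C_1e^{-\beta jM/2}.
\]

Now fix an outcome of the percolation with $w(X)>\xi md/2$. Consider a second sampling law $\mathbb Q$, in which $v_i$ is chosen proportionally to $w\one_X$, and $u_{il}$ is uniform in $N(v_i)\setminus N[H_1]$. The original law is pointwise at least $(\xi/2)^j(1-2\gamma)^{jM}\mathbb Q$. Under $\mathbb Q$ we always have $Y\cap H_1=\emptyset$.

We estimate $|Y|$ under $\mathbb Q$. Given $v_i$, the law of $u_{il}$ is at most $2P\one_{v_i}$. So for $l\ne l'$, the expected number of common neighbours of $u_{il}$ and $u_{il'}$ is at most $4d^2\|P^2\one_{v_i}\|^2\le8\delta^2d$. Also, $u_{il}$ takes any given value with probability at most $4/(\xi md)$. So for $i\ne i'$, the expected number of common neighbours of $u_{il}$ and $u_{i'l'}$ is at most $4d/(\xi m)$. The sum over all pairs is at most
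\[
\frac{jM}2\left(8\delta^2dM+\frac{4djM}{\xi m}\right)\le\frac{jMd}4.
\]
By Markov's inequality and inclusion--exclusion, $\mathbb Q[\mathcal E]\ge1/2$. Therefore
\[
\Prob[w(X)>\xi md/2]\le2(2/\xi)^j(1-2\gamma)^{-jM}C_1e^{-\beta jM/2}\le2C_1e^{-j}.
\]
As $m\ge1/\beta'$, this is at most $e^{-\beta'm}$ when $\beta'$ is small enough.
\end{proof}

We can now fix the remaining constants. Put $\zeta=a\gamma/(125b)$ and $\xi=\zeta^4/16$. Choose $\delta\le a$ such that $\delta^2\le\zeta^3/100$ and Lemma 3.3 holds for this $\xi$.

\section{The Size of the Remaining Components}
For $A\subseteq V$ write
\[
f_A=\one_{N[A]}\qquad\text{and}\qquad U_A=\{v\in V:Pf_A(v)\ge\gamma\}.
\]
We first show that few short walks join heavy components which stay apart.

\paragraph{Lemma 4.1} \emph{The following is likely. Whenever $A$ is a union of heavy components of $G[V_{p_1}]$, $B$ is a union of heavy components of $G[V_p]$, and $A\cap B=\emptyset$, we have
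\[
\ip{f_A}{P^jf_B}=O(Rd)\qquad\text{for }0\le j\le5.
\]
In particular, $|U_A\cap U_B|\le\gamma^{-2}\ip{f_A}{P^2f_B}=O(Rd)$.}
\begin{proof}
Fix disjoint sets $\Gamma,\Gamma'$, and condition on $\Gamma\subseteq V_{p_1}$ and $\Gamma'\subseteq V_p$. Explore $V_{p_1}$ from $\Gamma$, and let $A$ be the union of the components found. Given this exploration, the vertices lie in $V_p$ independently, each with probability at least $q=p-p_1=\frac{\epsilon}{2d}$. Now explore $V_p$ from $\Gamma'$, and let $B$ be the union of the components found. Put $I_j=\ip{f_A}{P^jf_B}$ and $t=2t_0$.

If $A\cap B=\emptyset$, then every vertex of $N[A]$ queried in the second exploration lies outside $V_p$. There are $I_0$ such vertices. So the probability that $A\cap B=\emptyset$ and $I_0\ge t/q$ is at most $e^{-t}$.

For $0\le j\le4$, apply Part 1 of Lemma 2.1 to the second exploration, with $\psi=P^jf_A$ and $\sigma=1$. Since $\ip{\psi(1-f_B)}{Pf_B}\ge I_{j+1}-I_j$, with probability at least $1-e^{-t}$ we have
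\[
qd(1-e^{-1})(I_{j+1}-I_j)\le I_j+td.
\]
Thus the assertion fails for this pair $(A,B)$ with conditional probability at most $6e^{-t}$.

Finally, sum over $\Gamma$ and $\Gamma'$ as in \eqref{union}, with coefficients $\prod_{v\in\Gamma}p_1z_0(v)\prod_{v\in\Gamma'}pz_0(v)$. These sum to at most $e^{t_0}$, so the total failure probability is at most $6e^{-t_0}$.
\end{proof}

The next lemma is the main step of the proof. It assumes nothing about the cuts of $G$.

\paragraph{Lemma 4.2} \emph{There is $C_2=C_2(\epsilon)$ such that the following holds on the intersection of two likely events. For every union $B$ of heavy components of $G[V_p]$, with $A=H_1\setminus B$, there is a set $S$ with
\[
U_A\setminus U_B\subseteq S\subseteq V\setminus U_B\qquad\text{and}\qquad\partial(S)\le C_2Rd^2.
\]}
\begin{proof}
The first event is that of Lemma 4.1. To define the second, let $m\ge C_2R$ be a power of two and let $S_0\in\mathcal F_m$. Put
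\[
\varphi_0=P\one_{S_0},\qquad T=\{v:\varphi_0(v)\ge1/2\},\qquad F=\{(u,v):uv\in E,\ \varphi_0(u)\ge2\zeta,\ \varphi_0(v)\le1-2\zeta\}.
\]
A walk from $S_0$ to $S_0^c$ must cross the cut, so
\[
4\zeta^2|F|\le d\ip{\one_{S_0}}{P^3\one_{S_0^c}}\le3\partial(S_0)\le3md^2.
\]
Let $d_F(u)\le2d$ be the number of pairs in $F$ containing $u$, and put $w=Pd_F/(2d)$. Then $0\le w\le1$ and $w(V)=|F|/d\le md/\zeta^2$.

The second event is that, for all these $m$ and $S_0$, and all $A,B$ as in the statement,
\begin{equation}\label{good}
w(X)\le\frac{\zeta^2md}{16},\qquad\Psi_T(N[B])\le\zeta md,\qquad\Psi_{T^c}(N[A])\le\zeta md.
\end{equation}
Apply Lemma 3.3 with $m/\zeta^2$ in place of $m$, and Lemma 2.2 with $z=z_0$ and $t=s\zeta m/2$. For large $C_2$, the event fails with probability at most
\[
\sum_m(36/\delta)^R\big(e^{-\beta'm}+2e^{-s\zeta m/2}\big)\le e^{-10R}.
\]

Assume both events and fix $B$. Let $S$ minimise $\partial(S)$ subject to $U_A\setminus U_B\subseteq S\subseteq V\setminus U_B$. Since $H_1\subseteq A\cup B$, we have $V\setminus X\subseteq U_A\cup U_B$. Therefore
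\begin{equation}\label{sides}
S\setminus X\subseteq U_A\qquad\text{and}\qquad S^c\setminus X\subseteq U_B.
\end{equation}
Suppose for a contradiction that $\partial(S)>C_2Rd^2$. Let $m$ be the power of two with $md^2/2<\partial(S)\le md^2$, and take $S_0\in\mathcal F_m$ as in Lemma 2.4. Put $\varphi=P\one_S$ and $Q=\{v:|\varphi(v)-\varphi_0(v)|>\zeta\}$. Then
\[
|Q|\le10\delta^2md/\zeta^2\le\zeta md/10.
\]

\medskip\noindent\textit{Case 1: $|F|\ge\zeta md^2$.}
At most $\zeta md^2/5$ pairs in $F$ meet $Q$. The number of pairs containing a vertex with $P\one_X>\zeta/2$ is at most
\[
\frac2\zeta\ip{d_F}{P\one_X}=\frac{4d}\zeta w(X)\le\frac{\zeta md^2}4.
\]
So at least $\zeta md^2/2$ pairs $(u,v)\in F$ are of neither kind. By \eqref{sides}, each of them has $P\one_{U_A}(u)\ge\zeta/2$ and $P\one_{U_B}(v)\ge\zeta/2$. Hence both $P^2f_A(u)$ and $P^2f_B(v)$ are at least $\gamma\zeta/2$, and
\[
\ip{f_A}{P^5f_B}\ge\frac{\zeta md}2\left(\frac{\gamma\zeta}2\right)^2.
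\]
For large $C_2$ this contradicts Lemma 4.1.

\medskip\noindent\textit{Case 2: $|F|<\zeta md^2$.}
Here $T$ has a much smaller boundary than $S$. We will deduce that one of $A$ and $B$ has a large sparse part on the wrong side of $T$, contrary to \eqref{good}.

We have $\partial(T)\le|F|<\zeta md^2$. If $2\zeta\le\varphi_0(u)\le1-2\zeta$, then every edge at $u$ lies in $F$ in some orientation. So there are at most $2\zeta md$ such vertices. Adding them to $Q$ gives a set $Q'$ with
\begin{equation}\label{close}
|Q'|\le3\zeta md\qquad\text{and}\qquad|\varphi-\one_T|\le3\zeta\ \text{ outside }Q'.
\end{equation}
Every vertex of $(S\triangle T)\setminus Q'$ has $|\one_S-\varphi|\ge1/2$, while $\sum_v|\one_S(v)-\varphi(v)|=2\partial(S)/d\le2md$. Hence $|S\triangle T|\le5md$.

The set $(T\cup U_A)\setminus U_B$ was a candidate for $S$. By minimality,
\[
md^2/2<\partial(T)+d|U_B\cap T|+d|U_A\cap T^c|.
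\]
So $|U\cap T^*|\ge md/5$ for one of the two choices
\[
(T^*,S^*,U,W)=(T,S,U_B,N[B])\qquad\text{or}\qquad(T^*,S^*,U,W)=(T^c,S^c,U_A,N[A]).
\]
For either choice $U\cap S^*\subseteq U_A\cap U_B$, so $|U\cap S^*|\le\zeta md$ when $C_2$ is large.

Put $y=|W\cap T^*|$. The quantity $\ip{\one_{T^*}}{P\one_W}$ is at least $\gamma|U\cap T^*|\ge\gamma md/5$, and it differs from $y$ by at most $\partial(T)/d\le\zeta md$. In particular, $y\ge(\gamma/5-\zeta)md$.

We now count the ordered adjacent pairs $(u,v)$ with $u\in W\cap T^*$ and $v\in W$. Each is of one of the following types.
\begin{itemize}
\item $v\notin T^*$. There are at most $\zeta md^2$ such pairs.
\item Both vertices lie in $T^*$, and one of them lies outside $U$. By the definition of $U$, there are at most $2\gamma dy$ such pairs.
\item One of the vertices lies in $U\cap S^*$. There are at most $2\zeta md^2$ such pairs.
\item Both vertices lie in $T^*\setminus S^*$. By \eqref{close}, there are at most $d|Q'|+3\zeta d|S\triangle T|\le18\zeta md^2$ such pairs.
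\end{itemize}
It follows that $\ip{\one_{T^*\setminus W}}{P\one_W}\ge(1-2\gamma)y-22\zeta md$. By \eqref{const} and the choice of $\zeta$,
\[
\Psi_{T^*}(W)\ge ay-22b\zeta md\ge\left(\frac{a\gamma}5-23b\zeta\right)md>\zeta md.
\]
This contradicts \eqref{good}.
\end{proof}

\paragraph{Lemma 4.3} \emph{Let $\sigma>0$, and suppose that $\partial(S)>C_2Rd^2$ whenever $\sigma\le|S|\le n/2$. Then, with probability at least $1-e^{-2R}$,
\begin{itemize}
\item[1.] all but $O(\sigma/d+R)$ vertices of $H$ lie in one component of $G[V_p]$;
\item[2.] every light component of $G[V_p]$ has $O(R+\ln(n/d))$ vertices.
\end{itemize}}
\begin{proof}
Assume the events of Lemma 4.2, and those of Lemma 2.2 with $q=p$, $z=z_0$, $T=V$ and $t=t_0$. Then $|H|\le2pn+4t_0$. So in Part 1 we may assume that $n$ is at least a large constant multiple of $\sigma+Rd$. By Lemma 3.3 with $w=1$ and $m=n/d$, it is then likely that $|X|\le n/2$.

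Let $B$ be a union of heavy components, and take $A$ and $S$ as in Lemma 4.2. Then $|S|<\sigma$ or $|S^c|<\sigma$. In the first case, $|U_A|\le\sigma+O(Rd)$. In the second case $|U_B|<\sigma$, so $\ip{f_B}{Pf_B}\le\gamma|N[B]|+\sigma$, and
\[
a|N[B]|-b\sigma\le\Psi(N[B])=O(Rd).
\]
Part 2 of Lemma 2.2 then gives $|B|=O(\sigma/d+R)$.

The first case cannot occur for both $B$ and $H\setminus B$. Indeed, the two corresponding sets $A$ partition $H_1$, so the two sets $U_A$ cover $V\setminus X$. Thus there is $y=O(\sigma/d+R)$ such that, however the heavy components are split into two groups, one group has at most $y$ vertices. If some heavy component has more than $y$ vertices, then the others have at most $y$ in total. Otherwise, adding components to a group until its size exceeds $y$ shows that $|H|\le3y$. This proves Part 1.

For Part 2, condition on $v\in V_p$ and let $K$ be the component of $v$. If $K$ is light, then $\Psi(N[K])\ge a|N[K]|$ by \eqref{light} and \eqref{const}. By \eqref{psi} and Lemma 2.1, with probability at least $1-2e^{-t}$ we have both $\Psi(N[K])\le td/s$ and $|K|\le2p|N[K]|+t+1$. In that case a light $K$ has $O(t)$ vertices. Take $t=10R+\ln(2cn/d)$ and sum over $v$. The failure probability is at most $2npe^{-t}=e^{-10R}$.
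\end{proof}

\begin{proof}[\textbf{Proof of Theorem 5}]
Apply Lemma 4.3 with $\sigma=2C_2Rd^2/h$, and note that $h\le d$.
\end{proof}

\section{The Size of the Largest Component}
It remains to estimate $|H|$. The next lemma says that the indicator $f$ of a fully explored set satisfies $1-f\approx e^{-cPf}$ in an averaged sense. It holds for every $d$-regular graph with $d\ge2c$.

\paragraph{Lemma 5.1} \emph{Fix $\Gamma\subseteq V$, condition on $\Gamma\subseteq V_p$, and explore $V_p$ from $\Gamma$. Put $f=\one_{W(\Gamma)}$ and $D=(1-f)e^{cPf}-1$. For all $\psi:V\to[-1,1]$, $\eta\in(0,1]$ and $t>0$, each of the following holds with probability at least $1-2e^{-t}$:
\begin{align*}
|\ip\psi D|&=O\big(\eta\|\psi\|^2+td/\eta+d|\Gamma|+n/d\big),\\
\big||B(\Gamma)|-p|W(\Gamma)|\big|&=O\big(\eta n/d+t/\eta+|\Gamma|\big).
\end{align*}}
\begin{proof}
Let $\chi_v$ be the indicator that $v\in V_p$. During the exploration, let $M(u)$ be the product of $\frac{1-\chi_v}{1-p}$ over the vertices $v\in N(u)\setminus\Gamma$ queried so far. Then $0\le M(u)\le(1-p)^{-d}\le e^{2c}$, and initially $M=1$.

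Querying $v\notin\Gamma$ changes $\ip\psi M/d$ by $(\chi_v-p)y_v$, where $y_v$ is determined by the past and $|y_v|=O(P|\psi|(v))$. The conditional expectation of $e^{\pm\eta(\chi_v-p)y_v}$ is at most $\exp(O(p\eta^2y_v^2))$. Moreover, $\sum_vpy_v^2=O(\|\psi\|^2/d)$ always holds. By Markov's inequality, with probability at least $1-2e^{-t}$ the final value of $M$ satisfies
\[
|\ip\psi{M-1}|=O(\eta\|\psi\|^2+td/\eta).
\]
For $u\notin N[\Gamma]$, the final value is
\[
M(u)=(1-f(u))(1-p)^{-dPf(u)}=1+D(u)+O(1/d).
\]
Since $M$ and $D$ are bounded, the first estimate follows. The second follows in the same way from the martingale $\sum_v(\chi_v-p)$, where the sum is over the queried vertices outside $\Gamma$.
\end{proof}

\paragraph{Lemma 5.2} \emph{Let $\alpha>0$ be small enough in terms of $\epsilon$, and suppose that $r(\alpha)\le\alpha^2n/d$. Then $d\ge\frac1{2\alpha^2}$, and with probability at least $1-e^{-2\alpha^2n/d}$,
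\[
|H|=(x+O(\alpha))\frac nd.
\]}
\begin{proof}
Counting degenerate closed walks, and using $\operatorname{tr}P^2=n/d$, gives
\begin{equation}\label{trace}
n/d^2\le\operatorname{tr}P^4\le r(\alpha)+\alpha^2n/d.
\end{equation}
This proves the bound on $d$. So \eqref{standing} holds with $R=\alpha^2n/d$, and we use this value of $R$ throughout the proof.

Put $\theta=x/c$, so that $\theta=1-e^{-c\theta}$. The strictly concave increasing function $1-e^{-cy}$ fixes $0$ and $\theta$. Hence $ce^{-c\theta}<1$, and there is a constant $\kappa>0$ such that
\begin{equation}\label{contract}
|e^{-c\theta}-e^{-cy}|\le(1-\kappa)|y-\theta|\qquad\text{for }\gamma\le y\le1.
\end{equation}
For $g\in[0,1]^V$ define
\[
\psi_1(g)=e^{-cg}P(g-\theta)\qquad\text{and}\qquad\psi_2(g)=e^{-c\theta}-e^{-cg}.
\]
Both maps take values in $[-1,1]^V$ and are $O(1)$-Lipschitz in the Euclidean norm.

Every vector $P\one_Z$ has norm at most $\sqrt n$, and lies within $\alpha\sqrt n$ of a fixed subspace of dimension $r(\alpha)\le R$. By comparing volumes, there is a set $\mathcal G$ of at most $(3/\alpha)^R$ such vectors with every $P\one_Z$ within $3\alpha\sqrt n$ of a member of $\mathcal G$.

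From now on let $f=\one_{N[H]}$, $g=Pf$ and $D=(1-f)e^{cg}-1$. We claim that, on the intersection of a few likely events,
\begin{gather}
\ip1D=O(\alpha n),\qquad|H|=p|N[H]|+O(\alpha n/d),\label{e1}\\
|\ip{\psi_i(g)}D|\le\tfrac\kappa4\|\psi_i(g)\|^2+O(\alpha n)\qquad(i=1,2),\label{e2}\\
|\{v:g(v)<\gamma\}|=O(\alpha n).\label{e3}
\end{gather}

By Lemma 2.2, it is likely that $H$ has at most $3t_0$ components. So \eqref{union} lets us apply Lemma 5.1 to $H$ with $|\Gamma|\le3t_0$, at the cost of a factor $e^{t_0}$ in the failure probability. For such $\Gamma$ we have $d|\Gamma|+n/d=O(\alpha^2n)$. Taking $\eta=\alpha$ and $t=2t_0$ gives \eqref{e1}.

Next, take $\eta$ to be a small constant and $t=2t_0+R\ln(3/\alpha)$, so that $td=O(\alpha n)$. A union bound gives \eqref{e2} with $\psi_i(g_0)$ in place of $\psi_i(g)$, for all $g_0\in\mathcal G$. If $\|g-g_0\|\le3\alpha\sqrt n$, then replacing $g_0$ by $g$ changes both sides by $O(\alpha n)$. This proves \eqref{e2}.

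For \eqref{e3}, associate to each $g_0\in\mathcal G$ the set $X_0=\{v:g_0(v)<3\gamma/2\}$. If $|X_0|\ge\alpha n$, apply Lemma 3.3 with $w=\one_{X_0}$ and $m=|X_0|/d\ge R/\alpha$. For small $\alpha$ we have $(3/\alpha)^Re^{-\beta'R/\alpha}\le e^{-10R}$. So it is likely that all these sets satisfy $|X_0\setminus X|\ge|X_0|/2$.

Now take $g_0$ within $3\alpha\sqrt n$ of $g$. Then $|g-g_0|\le\gamma/2$ outside a set of $O(\alpha^2n)$ vertices. Since $H_1\subseteq H$, every vertex with $g<2\gamma$ lies in $X$, and so $|X_0\setminus X|=O(\alpha^2n)$. Hence $|X_0|=O(\alpha n)$, and \eqref{e3} follows.

It remains to solve the approximate equation. Put $\bar g=g-\theta=P(f-\theta)$, and note that
\begin{equation}\label{id}
f-\theta=\psi_2(g)-e^{-cg}D.
\end{equation}
We have $\|\psi_1(g)\|\le\|\bar g\|$. By \eqref{contract} and \eqref{e3}, we also have $\|\psi_2(g)\|^2\le(1-\kappa)\|\bar g\|^2+O(\alpha n)$. Taking the inner product of \eqref{id} with $P\bar g$, and using \eqref{e2}, gives
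\begin{align*}
\|\bar g\|^2&=\ip{P\bar g}{\psi_2(g)}-\ip{\psi_1(g)}D\\
&\le\frac{\|\bar g\|^2+\|\psi_2(g)\|^2}2+\frac\kappa4\|\bar g\|^2+O(\alpha n)\le\left(1-\frac\kappa4\right)\|\bar g\|^2+O(\alpha n).
\end{align*}
Thus $\|\bar g\|^2=O(\alpha n)$. Now sum \eqref{id} over $V$, and use $\psi_2(g)=ce^{-c\theta}\bar g+O(\bar g^2)$ together with \eqref{e1} and \eqref{e2}:
\[
\ip1{\bar g}=\ip1{\psi_2(g)}-e^{-c\theta}\ip1D+\ip{\psi_2(g)}D=ce^{-c\theta}\ip1{\bar g}+O(\alpha n).
\]
Since $ce^{-c\theta}<1$, we obtain $|N[H]|-\theta n=\ip1{\bar g}=O(\alpha n)$. The lemma now follows from \eqref{e1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 1}]
Take $C>C_2$ large. By Lemma 5.2, the degree is large enough for \eqref{standing}. By (ii), Lemma 4.3 applies with $\sigma=\alpha n$. The conclusions of both lemmas hold with probability at least $1-2e^{-2R}\ge1-e^{-R}$.

Since $1\le R\le\alpha^2n/d$, we have $\alpha n/d\ge\sqrt{n/d}$, and so $R+\ln(n/d)=O(\alpha n/d)$. Thus one heavy component has $(x+O(\alpha))n/d$ vertices, and every other component has $O(\alpha n/d)$ vertices.
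\end{proof}

\section{Expanders and Tightness of the Assumptions}
Let $N_4$ be the number of four-cycles in $G$. Besides \eqref{trace}, which holds for every regular graph, we will use
\begin{equation}\label{four}
t^4r(t)\le\operatorname{tr}P^4=\frac{8N_4+nd(2d-1)}{d^4}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem 4}]
By \eqref{four}, $1\le\operatorname{tr}P^4=o(hn/d^2)$. Choose $R$ with $\operatorname{tr}P^4=o(R)$ and $R=o(hn/d^2)$. Then $R\to\infty$, and $R=o(n/d)$ because $h\le d$. For every fixed small $\alpha$, we eventually have
\[
r(\delta)\le r(\alpha)\le R\le\alpha^2n/d\qquad\text{and}\qquad h\alpha n\ge CRd^2.
\]
So Theorem 1 applies, and we may let $\alpha$ tend to zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 3}]
By \eqref{trace} and \eqref{four}, each of (b) and (c) is equivalent to $\operatorname{tr}P^4=o(n/d)$. If this holds, choose $R$ with $\operatorname{tr}P^4=o(R)$ and $R=o(n/d)$. Under the expansion assumption, Theorem 1 then applies for every fixed small $\alpha$, and gives (a).

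Conversely, suppose that $\operatorname{tr}P^4\ge\kappa n/d$ along a subsequence, for some constant $\kappa>0$. We have
\[
\operatorname{tr}P^4=d^{-4}\sum_v\sum_{u,u'\in N(v)}|N(u)\cap N(u')|.
\]
So the average of $|N(u)\cap N(u')|/d$, over all $v$ and distinct $u,u'\in N(v)$, is at least $\kappa-o(1)$.

Fix a large $k$, and let $Z$ be the number of vertices in components of order at least $k$. Condition on $v\in V_p$. Put $J=N(v)\cap V_p$ and $y=|\bigcup_{u\in J}N(u)|/d$. Given $J$, the number of further vertices in the component of $v$ is dominated by the size of a Galton--Watson forest with $Bin(yd,p)$ roots and offspring law $Bin(d,p)$.

As $d\to\infty$, this offspring law tends to Poisson$(c)$, whose survival probability is $\theta=x/c$. Also, $y\le|J|$, and the law of $|J|$ tends to Poisson$(c)$. So the conditional probability that $v$ is counted by $Z$ is at most
\[
\E(1-e^{-xy})+o(1)+o_k(1),
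\]
uniformly in $v$, where $o_k(1)$ tends to zero as $k\to\infty$.

If $y$ is replaced by $|J|$, the expectation tends to $1-\exp(-c(1-e^{-x}))=\theta$. But with probability bounded away from zero, $J$ is a uniform pair $\{u,u'\}$ of neighbours of $v$. In that case
\[
e^{-xy}-e^{-x|J|}\ge xe^{-2x}|N(u)\cap N(u')|/d.
\]
Averaging over $v$, and taking $k$ large, we get $\E Z\le(x-\kappa')n/d$ for some constant $\kappa'>0$.

Changing the state of $v$ changes $Z$ by at most $1+k|N(v)\cap V_p|$. So $\operatorname{Var}Z=O(k^2n/d)$ by the Efron--Stein inequality. Hence \textbf{whp} along the subsequence $|L_1|\le\max(k,Z)\le(x-\kappa'/2)n/d$, and (a) fails.
\end{proof}

The construction for Theorem 2 joins well-connected blocks along a sparse expander. It plays the same role as the example for bond percolation in~\cite[Theorem 2]{DEKK}.

\begin{proof}[\textbf{Proof of Theorem 2}]
Let $G_0$ be the given $(n_0,d,\alpha d/2)$-graph, and let $\tau>0$ be small in terms of $\epsilon$. In a proper edge-colouring of $G_0$ with $d+1$ colours, the $\lfloor\alpha d/4\rfloor$ largest classes contain at least $\alpha n_0d/20\ge d^2/10$ edges. Among these edges choose disjoint sets $E_1,E_2,E_3$, each of size $\lceil\tau d^2\rceil$.

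Let $F$ be a cubic bipartite graph on $R$ vertices whose edge expansion is at least an absolute constant $h_0>0$. Split $F$ into three perfect matchings, viewed as involutions $\pi_1,\pi_2,\pi_3$. Take $R$ disjoint copies of $G_0$, called \textit{blocks}, on the vertex set $V(F)\times V(G_0)$. For all $i$, $j$ and $uv\in E_j$, replace the edge $(i,u)(i,v)$ by $(i,u)(\pi_j(i),v)$.

The resulting graph $G$ is $d$-regular. Its adjacency matrix differs from that of the disjoint copies by a symmetric matrix with absolute row sums at most $\alpha d/2$. By Weyl's inequality, $r(\alpha)\le R$. Also, $R\le\alpha^2n/d$ because $n_0\ge d/\alpha^2$.

Let $\alpha n\le|S|\le n/2$. Let $I$ be the set of blocks in which $S$ has a majority, and let $y$ be the size of the symmetric difference between $S$ and the union of these blocks. Counting edges inside the blocks gives
\[
\partial(S)\ge\left(\frac{1-\alpha/2}2-\frac\alpha4\right)dy\ge\frac{dy}4.
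\]
If $y\ge\alpha n/2$, this is at least $\alpha Rd^2/8$. Otherwise, both $I$ and its complement contain at least $\alpha R/2$ blocks. Adjacent blocks are joined by $2\lceil\tau d^2\rceil$ edges, so $\partial(S)\ge\tau h_0\alpha Rd^2-dy$. Combining the two bounds gives $\partial(S)\ge\tau h_0\alpha Rd^2/5$.

Call an edge of $F$ \textit{active} if some edge of $G[V_p]$ joins the corresponding blocks. This has probability at most $4\tau c^2$, and these events are independent along any matching of $F$. There are at most $R(3e)^j$ subtrees of $F$ with $j$ edges, and each contains a matching with at least $j/3$ edges. So, for small $\tau$, \textbf{whp} no subtree with $\lceil\ln R\rceil$ edges is entirely active. Also, \textbf{whp} every block contains $O(n_0/d+\ln R)$ vertices of $V_p$. Therefore
\[
|L_1|=O\big((n_0/d+\ln R)\ln R\big)=o(n/d).\qedhere
\]
\end{proof}

\paragraph{Remark} For $(n,d,\lambda)$-graphs, an error of order $\lambda/d$ does occur. Fix a large $k$, and let $q\to\infty$ through the primes. Join two points of $\mathbb F_q^2$ if the line through them has one of $k$ prescribed directions. Then $d=k(q-1)$, and the non-trivial eigenvalues are $q-k$ and $-k$, so $\lambda/d\to1/k$.

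Each of these lines is a clique. So in an exploration from a single vertex, every later vertex has at most $(1-1/k)d$ unreached neighbours. The branching process and variance bounds in the proof of Theorem 3 therefore apply with offspring law $Bin((1-1/k)d,p)$. They give $|L_1|\le(x-\Omega(1/k))n/d$ \textbf{whp}.

\end{document}
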